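\documentclass[reqno,12pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amsthm,amssymb,hyperref}
\usepackage[a4paper,margin=3truecm]{geometry}

\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
\def\eps{{\varepsilon}}
\def\O{\Omega}
\def\R{\mathbb{R}}
\def\A{\mathcal{A}}
\def\HH{\mathcal{H}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bib}[4]{\bibitem{#1}{\sc#2: }{\it#3. }{#4.}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\title[Second order inequalities for perimeter and torsion]{Second order inequalities between perimeter and torsional rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

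\begin{abstract}
The sharp upper bound for $P^2(\O)T(\O)/|\O|^3$ on convex subsets of $\R^d$, where $P$ is the perimeter and $T$ the torsional rigidity, was conjectured by Briani, Buttazzo and Prinari and has recently been proved. We improve it by a factor $1-cI^2(\O)$, where $I$ is a normalized isoperimetric quotient and $c>0$ does not depend on the dimension. As $I\to0$ the best value of $c$ is exactly $1/2$, and it is approached only by sets having asymptotically the thickness of a circular cone. We also characterize the maximizing sequences, describe the maximizers of $PT^q$ with given measure as $q\downarrow1/2$, and show that balls are the minimizers for $0<q\le1/(d+2)$.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction\label{sintro}}

Let $d\ge2$ and let $\A_{convex}$ be the class of nonempty bounded open convex subsets of $\R^d$. For $\O\in\A_{convex}$ we compare the measure $|\O|$, the {\it perimeter} $P(\O)=\HH^{d-1}(\partial\O)$ and the {\it torsional rigidity}
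\be\label{deft}
T(\O)=\max\Big\{\int_\O\big(2w-|\nabla w|^2\big)\,dx\ :\ w\in H^1_0(\O)\Big\}.
\ee
The maximum is attained at the solution $u\in H^1_0(\O)$ of $-\Delta u=1$, and $T(\O)=\int_\O u\,dx=\int_\O|\nabla u|^2dx$. Since $P$ and $T$ are homogeneous of degree $d-1$ and $d+2$, the functionals
$$F_q(\O)=\frac{P(\O)T^q(\O)}{|\O|^{1+q+(2q-1)/d}},\qquad q>0,$$
are invariant under dilations. Briani, Buttazzo and Prinari \cite{bbp} proved that on $\A_{convex}$ they have a minimizer if $q<1/2$ and a maximizer if $q>1/2$. They also proved that $F_{1/2}$ is bounded, and conjectured the sharp bound
\be\label{makai}
F_{1/2}^2(\O)=\frac{P^2(\O)T(\O)}{|\O|^3}\le m_d,\qquad m_d=\frac{2d^2}{(d+1)(d+2)},
\ee
which is due to Makai \cite{makai} for $d=2$. In \cite[Theorem 4.2]{bbp} this bound is obtained in the limit of thin convex domains with a fixed profile. The closest further results are the following, where $\rho$ is the distance from $\partial\O$ and $R(\O)=\max\rho$ is the inradius:
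\begin{itemize}
\item[-]Crasta \cite{crasta} had shown that $T(\O)<\int_\O\rho^2dx$ in every dimension (see also \cite{pz});
\item[-]inequality \eqref{makai} was proved in 2026 by Pisante and Prinari \cite{pp} and, independently, by Amato, Gavitone and Sannipoli \cite{ags};
\item[-]in \cite{ags} a remainder of order $\big(d-P(\O)R(\O)/|\O|\big)^d$ is added to \eqref{makai}, and it is shown by compactness, with no rate, that the ratio of width to diameter tends to zero along maximizing sequences;
\item[-]for the opposite inequality $F_{1/2}^2\ge1/3$ of P\'olya \cite{polya}, a remainder of optimal order in this ratio is given in \cite{ags2}.
\end{itemize}

The remainder in \cite{ags} vanishes on all sets circumscribed about a ball, among them balls, simplices and circular cones. So it does not say how far $F_{1/2}^2$ must stay from $m_d$ when perimeter and measure are prescribed. This is the question we address. Throughout the paper $N=d-1$, $\omega_k$ is the measure of the unit ball of $\R^k$, and
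$$I(\O)=k_d\,\frac{|\O|}{P(\O)^{d/N}},\qquad k_d=2d(2\omega_N)^{1/N}.$$
With this normalization a circular cone of radius $1$ and small height $\eps$ has $I\approx\eps$. By the isoperimetric inequality, $I(\O)\le I(B)<2$, where $B$ is a ball.

Section \ref{sconvex} deals with arbitrary {\it convex} domains. In Theorem \ref{tglobal} we prove that
\be\label{main1}
F_{1/2}^2(\O)\le m_d\big(1-c\,I^2(\O)\big)\qquad\text{for every }\O\in\A_{convex},
\ee
with $c>0$ independent of $d$. In Theorem \ref{tchar} we estimate the gap in Crasta's inequality from both sides. This gives a quantitative answer to a question discussed in \cite[Section 4]{ags}, and a necessary and sufficient condition for a sequence to be maximizing.

Section \ref{sthin} deals with {\it thin} domains, whose profile may be nonsmooth and may vary along the sequence. In Theorem \ref{tsharp} we find the exact second term of \eqref{makai}: for every $d\ge2$, as $\eps\to0$,
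\be\label{main2}
\sup\big\{F_{1/2}^2(\O)\ :\ \O\in\A_{convex},\ I(\O)=\eps\big\}=m_d\Big(1-\frac{\eps^2}{2}+o(\eps^2)\Big).
\ee
The first term is reached by flat cones over any convex base. The second one forces the base to be a ball and the local thickness to be that of a circular cone.

Section \ref{sq} deals with the exponents $q\ne1/2$. We determine the rate of collapse and the limit thickness of the maximizers of $F_q$ as $q\downarrow1/2$, and we identify the minimizers for $q\le1/(d+2)$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Optimization in the class of convex domains\label{sconvex}}

We omit the argument $\O$ when no confusion can arise, and refer to \cite{schneider} for standard facts on convex sets. We write $X\lesssim Y$ if $X\le CY$ with $C$ depending only on $d$, and $X\asymp Y$ if $X\lesssim Y\lesssim X$. Set
$$\delta=1-\frac{F_{1/2}^2}{m_d},\qquad M=\int_\O\rho^2dx,\qquad L=\frac{d|\O|}{P},\qquad\gamma=1-\frac RL,\qquad b=\Big(\frac{P}{2\omega_N}\Big)^{1/N}.$$
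Then $I=2L/b$, and
\be\label{split}
1-\delta=\frac{T}{M}\cdot\frac{M}{M^*},\qquad\text{where}\quad M^*=\frac{2|\O|L^2}{(d+1)(d+2)}=\frac{|\O|\,b^2I^2}{2(d+1)(d+2)}.
\ee
The factor $M/M^*$ is the one studied in \cite{ags,pp}. We need only the following version of their estimates, and include its short proof.

\begin{lemm}\label{lgamma}
For every $\O\in\A_{convex}$ we have $0\le\gamma<1$ and
$$(1-\gamma)^2\le M/M^*\le1-\gamma^{d+1}.$$
\end{lemm}

\begin{proof}
Let $V(\lambda)=|\{\rho>\lambda\}|$. Since $\rho$ is concave, the Brunn-Minkowski inequality shows that $(V/|\O|)^{1/d}$ is concave on $[0,R[$. At $0$ it has value $1$ and right derivative $-1/L$, so
$$1-\lambda/R\le\big(V(\lambda)/|\O|\big)^{1/d}\le1-\lambda/L\qquad\text{for }0\le\lambda<R.$$
In particular $R\le L$. Inserting these bounds in $M=\int_0^R2\lambda V(\lambda)\,d\lambda$ we get
$$(1-\gamma)^2\le\frac M{M^*}\le1-(d+2)\gamma^{d+1}+(d+1)\gamma^{d+2}\le1-\gamma^{d+1},$$
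which is the assertion.
\end{proof}

We turn to the factor $T/M$. All our functionals are continuous on $\A_{convex}$ for the Hausdorff distance, so we may work with polytopes and use Makai's decomposition, as in \cite{makai,crasta,pz}. Let $\O$ be a polytope. For $\xi$ in the relative interior of a facet with inner unit normal $n(\xi)$, let $\ell(\xi)$ be the largest $\lambda$ such that $\rho(\xi+\lambda n(\xi))=\lambda$. The map
$$(\xi,\lambda)\mapsto\xi+\lambda n(\xi),\qquad0<\lambda<\ell(\xi),$$
is injective, has Jacobian $1$, and covers $\O$ up to a null set. In these coordinates $\rho=\lambda$ and $\nabla\rho=n$, and we define the vector field $\sigma=(\ell-\lambda)n$.

\begin{lemm}\label{lsigma}
If $\O\in\A_{convex}$ is a polytope, then
\be\label{sig1}
\int_\O\sigma\cdot\nabla u\,dx=T,\qquad\int_\O|\sigma|^2dx=2\int_\O\rho|\sigma|\,dx=M,
\ee
and consequently
\be\label{sig2}
\int_\O|\sigma-\nabla u|^2dx=M-T.
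\ee
Moreover, for every $X\in C^1(\R^d;\R^d)$,
\be\label{sig3}
\int_\O\sigma\cdot X\,dx=-\frac12\int_\O\rho^2\dive X\,dx-\int_\O\rho|\sigma|\,(DX\,\nabla\rho)\cdot\nabla\rho\,dx.
\ee
\end{lemm}

\begin{proof}
An integration by parts in $\lambda$ gives $\int_\O\sigma\cdot\nabla w=\int_\O w$ for $w\in C^1_c(\O)$, and by density for $w=u$. The rest of \eqref{sig1} follows from
$$\int_0^\ell(\ell-\lambda)^2d\lambda=2\int_0^\ell\lambda(\ell-\lambda)\,d\lambda=\int_0^\ell\lambda^2d\lambda.$$
To get \eqref{sig3}, write $\sigma=\nabla(\rho^2/2)+(\ell-2\lambda)n$. We integrate the first term by parts in $\O$, and for the second one we use
$$\int_0^\ell(\ell-2\lambda)g(\lambda)\,d\lambda=-\int_0^\ell\lambda(\ell-\lambda)g'(\lambda)\,d\lambda$$
with $g(\lambda)=X(\xi+\lambda n)\cdot n$.
\end{proof}

After a rigid motion, every $\O\in\A_{convex}$ is in {\it principal position}: its barycenter is the origin and the matrix $|\O|^{-1}\int_\O x_ix_j\,dx$ is diagonal, with entries $a_i^2$ and $a_1\ge\dots\ge a_d>0$. We write $x=(s,t)\in\R^N\times\R$. If $E$ is the open ellipsoid with semiaxes $a_i$, then $E\subset\O\subset(d+1)E$ by \cite[Theorem 4.1]{kls}. Hence
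\be\label{sizes}
R\asymp L\asymp a_d,\qquad|\O|\asymp a_1\cdots a_d,\qquad P\asymp a_1\cdots a_N,\qquad M\asymp a_d^2|\O|.
\ee

To bound \eqref{sig2} from below we combine $\sigma$ with a linear field. Linear fields alone lead to the classical bounds for $T$ by moments of inertia, see \cite{dw}.

\begin{prop}\label{pinertia}
For every $\O\in\A_{convex}$ we have
$$T\le M-\frac{M^2}{8|\O|}\,S,\qquad\text{where }S=\sum_{i=1}^Na_i^{-2}.$$
\end{prop}

\begin{proof}
We may assume that $\O$ is a polytope in principal position. Let $\Lambda$ be the diagonal $d\times d$ matrix with entries $a_1^{-2},\dots,a_N^{-2},a_N^{-2}$. Its largest entry is $a_N^{-2}$, and $\tr\Lambda=S+a_N^{-2}$. By \eqref{sig3} and \eqref{sig1},
$$\int_\O\sigma\cdot\Lambda x\,dx=-\frac M2\tr\Lambda-Q,\qquad Q=\int_\O\rho|\sigma|\,\Lambda\nabla\rho\cdot\nabla\rho\,dx\in\Big[0,\frac{M}{2a_N^2}\Big].$$
The field $\tau=\Lambda x+(\tr\Lambda)\sigma$ satisfies $\int_\O\tau\cdot\nabla u\,dx=0$. Therefore
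\[\begin{split}
&\int_\O\tau\cdot(\sigma-\nabla u)\,dx=\frac M2\tr\Lambda-Q\ge\frac{MS}2,\\
&\int_\O|\tau|^2dx=\int_\O|\Lambda x|^2dx-2Q\tr\Lambda\le|\O|\big(S+a_d^2a_N^{-4}\big)\le2|\O|S.
\end{split}\]
The Cauchy-Schwarz inequality and \eqref{sig2} give $M^2S^2/4\le2|\O|S\,(M-T)$.
\end{proof}

\begin{rema}
If $\Lambda$ is replaced by the identity, then $Q=M/2$ and the same computation gives
$$(M-T)\Big(\int_\O|x|^2dx-dM\Big)\ge\frac{(d-1)^2}{4}M^2.$$
Balls centered at the origin give equality.
\end{rema}

To estimate $S$ by the perimeter, with no loss in the dimension, we use the solution of Bourgain's slicing problem by Klartag and Lehec \cite{kl}, which builds on \cite{guan}. We state it in its usual form for log-concave densities.

\begin{theo}\label{tslicing}
There is a universal constant $C_0\ge1$ such that, for every $N\ge1$ and every log-concave probability density $f$ on $\R^N$ with covariance matrix $\Sigma$,
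$$(\sup f)^{2/N}(\det\Sigma)^{1/N}\le C_0^2.$$
\end{theo}

\begin{theo}\label{tglobal}
Let $c=(384\pi eC_0^2)^{-1}$. For every $d\ge2$ and every $\O\in\A_{convex}$ we have
$$\frac{P^2(\O)T(\O)}{|\O|^3}\le\frac{2d^2}{(d+1)(d+2)}\big(1-c\,I^2(\O)\big).$$
\end{theo}

\begin{proof}
Let $\O$ be in principal position and let $\O'$ be its projection on $\R^N$. Since $P\ge2|\O'|$, we have $|\O'|\le\omega_Nb^N$. The marginal on $\R^N$ of the uniform probability on $\O$ has a log-concave density $f$, with $\sup f\ge1/|\O'|$ and $\det\Sigma=(a_1\cdots a_N)^2$. By Theorem \ref{tslicing} and the bound $\omega_N^{2/N}\le2\pi e/N$,
\be\label{useslicing}
(a_1\cdots a_N)^{2/N}\le C_0^2|\O'|^{2/N}\le\frac{2\pi eC_0^2b^2}{N}.
\ee
The arithmetic-geometric mean inequality gives $S\ge N^2/(2\pi eC_0^2b^2)$. Using \eqref{split} and $(d+1)(d+2)\le12N^2$, we find
$$\frac{M^*S}{8|\O|}\ge\frac{N^2I^2}{32\pi eC_0^2(d+1)(d+2)}\ge cI^2.$$
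Let $z=M/M^*$, which lies in $]0,1]$ by Lemma \ref{lgamma}. Proposition \ref{pinertia} yields $T/M^*\le z-cI^2z^2$. Since $cI^2<1/2$, the right-hand side is increasing in $z\in[0,1]$, and so $T/M^*\le1-cI^2$.
\end{proof}

\begin{rema}
Theorem \ref{tslicing} serves only to make $c$ independent of $d$. The inclusion $E\subset\O$ already gives $a_1\cdots a_N\le b^N$, hence $S\ge N/b^2$, and the proof above yields the explicit bound
$$\delta\ge\frac{d-1}{16(d+1)(d+2)}\,I^2.$$
The sharp entropy bound $-\int f\log f\ge N+\frac12\log\det\Sigma$, announced in \cite{openai}, would allow $C_0=1/e$ in \eqref{useslicing}, and thus $c=e/(384\pi)$. We do not rely on it.
\end{rema}

We next show that the factor $T/M$ is governed by the ratio $\theta=a_d/a_{d-1}$ of the two {\it smallest} semiaxes. We use the following identity, which follows from $|\nabla\rho|=1$. If $\phi$ is locally Lipschitz in $\O$ and $w=\rho\phi-\rho^2/2$, then almost everywhere
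\be\label{point}
\begin{split}
|\nabla w|^2-2w+\rho^2&=\rho^2|\nabla\phi|^2+2\rho(\phi-\rho)\nabla\phi\cdot\nabla\rho+(\phi-\rho)(\phi-3\rho)\\
&=\rho^2|\nabla\phi|^2+\nabla\rho\cdot\nabla\big(\rho(\phi-\rho)^2\big).
\end{split}
\ee

\begin{theo}\label{tchar}
For every $\O\in\A_{convex}$ we have
\be\label{twosided}
\theta^2\lesssim1-\frac TM\lesssim\theta\qquad\text{and}\qquad\theta^2+\gamma^{d+1}\lesssim\delta\lesssim\theta+\gamma.
\ee
In particular, $F_{1/2}^2(\O_n)\to m_d$ if and only if $\theta(\O_n)\to0$ and $\gamma(\O_n)\to0$.
\end{theo}

\begin{proof}
The second pair of inequalities follows from the first one, by \eqref{split} and Lemma \ref{lgamma}. Proposition \ref{pinertia} and \eqref{sizes} give $1-T/M\ge M/(8|\O|a_N^2)\gtrsim\theta^2$.

For the upper bound, put $\O$ in principal position and let $\phi(s)=\max_t\rho(s,t)$. This function is concave and $1$-Lipschitz, and $\rho\le\phi\le R$. We use $w=\rho\phi-\rho^2/2$ in \eqref{deft}, so that $M-T$ is at most the integral of \eqref{point}. Along a vertical chord of $\O$, the function $\rho$ rises monotonically from $0$ to $\phi(s)$ and then returns monotonically to $0$. Since $\int_0^\phi(\phi-\lambda)(\phi-3\lambda)\,d\lambda=0$, this gives
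$$\int_\O(\phi-\rho)(\phi-3\rho)|\partial_t\rho|\,dx=0.$$
We also have
$$|(\phi-\rho)(\phi-3\rho)|\le R^2,\qquad\rho^2+2\rho(\phi-\rho)\le R^2,\qquad0\le1-|\partial_t\rho|\le|\nabla_s\rho|.$$
It follows that
$$M-T\le R^2\sum_{i=1}^N\int_\O\big(|\partial_i\phi|+|\partial_i\rho|\big)\,dx.$$
A concave function with values in $[0,R]$ has variation at most $2R$ on every chord. Hence, if $\pi_i$ is the projection along the $i$-th axis,
\be\label{chord}
\int_\O|\partial_i\rho|\,dx\le2R\,\HH^N(\pi_i\O),
\ee
and the same holds for $\phi$. Since $\HH^N(\pi_i\O)\lesssim|\O|/a_i$, we conclude from \eqref{sizes} that $M-T\lesssim R^3|\O|/a_N\lesssim\theta M$.
\end{proof}

\begin{rema}
By the result of \cite{ags} recalled in the Introduction, $\gamma^{d+1}$ can be replaced by $\gamma^d$ in \eqref{twosided}. For $d\ge3$ the two necessary conditions for a maximizing sequence found in \cite{ags} are not sufficient. Indeed, circular cones with unit radius and height tending to infinity have $\gamma=0$ and ratio of width to diameter tending to zero, but they have $\theta=1$.
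\end{rema}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Optimization in the class of thin domains\label{sthin}}

Every $K\in\A_{convex}$ can be written as
$$K=\big\{(s,t)\ :\ s\in A,\ h_-(s)<t<h_+(s)\big\},$$
where $A\subset\R^N$ is open and convex, and $h_+$, $-h_-$ are concave. We call $h=h_+-h_-$ the {\it local thickness} of $K$, and we put $K^\eps=\{(s,\eps t):(s,t)\in K\}$. Let $\A_{cone}$ be the class of those $K\in\A_{convex}$ for which $A$ is the unit ball and $h(s)=1-|s|$. It contains the circular cone ($h_-=0$) and the symmetric double cone ($h_-=-h_+$).

\begin{prop}\label{pcone}
If $K\in\A_{cone}$, then as $\eps\to0$
$$I(K^\eps)=\eps+O(\eps^3),\qquad\delta(K^\eps)\le\frac{\eps^2}2+O(\eps^4).$$
\end{prop}

\begin{proof}
The concave functions $h_+$ and $-h_-$ have a sum which is affine on every radius of $A$, so each of them is affine on every radius. Their gradients are thus homogeneous of degree $0$ and bounded. Let $\alpha_1$ and $\alpha_2$ be the averages over $A$ of $|\nabla h_+|^2+|\nabla h_-|^2$ and of $\nabla h_+\cdot\nabla h_-$. By homogeneity these are also the averages with respect to the radial weight $h^3$. Since $|\nabla h|=1$, we have $\alpha_1-2\alpha_2=1$.

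The choice $w=\frac12(\eps h_+-t)(t-\eps h_-)$ in \eqref{deft} gives
$$T(K^\eps)\ge\frac{\eps^3}{12}\big(1-\eps^2(\alpha_1-\alpha_2)\big)\int_Ah^3ds,\qquad\int_Ah^3ds=\frac{6\omega_N}{d(d+1)(d+2)}.$$
Moreover $|K^\eps|=\eps\omega_N/d$ and $P(K^\eps)=2\omega_N\big(1+\eps^2\alpha_1/4+O(\eps^4)\big)$. This gives the expansion of $I$, and
$$F_{1/2}^2(K^\eps)\ge m_d\Big(1-\frac{\eps^2}2(\alpha_1-2\alpha_2)+O(\eps^4)\Big),$$
which is the bound for $\delta$.
\end{proof}

We want to show that no sequence of convex sets does better. For a fixed smooth profile, an expansion of $T(K^\eps)$ is given in \cite{bofr}. Here we have to consider sequences
\be\label{thin}
\O_n=K_n^{\eps_n},\qquad\eps_n\to0,\qquad K_n\to K\text{ in the Hausdorff distance},
\ee
with $K_n,K\in\A_{convex}$, without any regularity or rate of convergence. Below, $A$, $h_\pm$ and $h$ refer to $K$. If $\rho_n$ and $u_n$ are the distance function and the torsion function of $\O_n$, we define on $K_n$
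$$r_n(s,t)=\eps_n^{-1}\rho_n(s,\eps_nt),\qquad v_n(s,t)=\eps_n^{-2}u_n(s,\eps_nt).$$

\begin{lemm}\label{lthin}
Assume \eqref{thin}. Then $r_n$ and $v_n$ are uniformly bounded and converge, locally uniformly in $K$, to
$$r=\min\{h_+-t,\ t-h_-\}\qquad\text{and}\qquad v=\tfrac12(h_+-t)(t-h_-)=\tfrac12r(h-r).$$
Moreover
$$P(\O_n)\to2|A|,\qquad\frac{R(\O_n)}{\eps_n}\to\frac12\sup_Ah,\qquad\frac{M(\O_n)}{\eps_n^3}\to\frac1{12}\int_Ah^3ds.$$
\end{lemm}

\begin{proof}
Every compact subset of $K$ is eventually contained in $K_n$. Let $z_n\to z=(s_0,t_0)\in K$. The number $r_n(z_n)$ is the largest $\lambda$ such that $K_n$ contains the open ellipsoid with center $z_n$, vertical semiaxis $\lambda$ and horizontal semiaxes $\eps_n\lambda$. These ellipsoids shrink to vertical segments, so $r_n$ is uniformly bounded and $r_n(z_n)\to r(z)$. In the same way $2R(\O_n)/\eps_n$ tends to the maximal length of a vertical segment in $\overline K$, which is $\sup h$.

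The function $v_n$ solves $-\partial_t^2v_n-\eps_n^2\Delta_sv_n=1$ in $K_n$. Let $t_1=\frac12(h_++h_-)(s_0)$ and $|t_0-t_1|<\lambda<h(s_0)/2$. For $\nu$ large, $K$ contains the closed ellipsoid $\{(t-t_1)^2+\nu|s-s_0|^2\le\lambda^2\}$. Next, given $\eta>0$, choose affine functions $l_+\ge h_++\eta$ and $l_-\le h_--\eta$, with equality at $s_0$. For $n$ large, $K_n$ contains the ellipsoid and is contained in $\{l_-(s)<t<l_+(s)\}$. The maximum principle then gives, in $K_n$,
$$\frac{\lambda^2-(t-t_1)^2-\nu|s-s_0|^2}{2+2N\nu\eps_n^2}\le v_n\le\frac{(l_+-t)(t-l_-)}{2+2\eps_n^2\nabla l_+\cdot\nabla l_-}.$$
So $v_n$ is uniformly bounded. Letting $n\to\infty$, and then $\lambda\to h(s_0)/2$ and $\eta\to0$, we get $v_n(z_n)\to v(z)$.

The limit of $M$ follows by dominated convergence. The limit of $P$ follows from the continuity of the intrinsic volumes, since $\overline{\O_n}\to\overline A\times\{0\}$.
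\end{proof}

The errors in Lemma \ref{lthin} may be much larger than the term we are looking for. We therefore do not expand $T$ and $M$ separately, but write their difference as a sum of nonnegative terms. The substitution is of the kind used for Hardy inequalities on convex sets, see \cite{bm}. Recall that $-\Delta\rho$ is a nonnegative Radon measure in $\O$, because $\rho$ is concave.

\begin{lemm}\label{lidentity}
Let $\O\in\A_{convex}$ and $\phi=u/\rho+\rho/2$. Then
$$M-T=\int_\O\rho^2|\nabla\phi|^2dx+\int_\O\rho(\phi-\rho)^2\,d(-\Delta\rho).$$
\end{lemm}

\begin{proof}
Comparison with slabs gives $0\le u\le\rho\diam\O$, so $\phi$ is bounded. The function $g=\rho(\phi-\rho)^2=(u-\rho^2/2)^2/\rho$ is locally Lipschitz, tends to $0$ at $\partial\O$, and
$$\nabla g=2(\phi-\rho)\nabla(u-\rho^2/2)-(\phi-\rho)^2\nabla\rho\in L^2(\O).$$
Testing $-\Delta\rho$ with the compactly supported Lipschitz function $(g-\eta)^+$ and letting $\eta\downarrow0$, we get $\int_\O g\,d(-\Delta\rho)=\int_\O\nabla\rho\cdot\nabla g\,dx$. It remains to integrate \eqref{point}, in which now $w=u$.
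\end{proof}

\begin{prop}\label{pliminf}
Assume \eqref{thin}, and suppose that
$$\Gamma=\liminf_{n\to\infty}\frac{M(\O_n)-T(\O_n)}{\eps_n^5}<+\infty.$$
Then $h^3\in H^1_0(A)$ and
$$\Gamma\ge\frac1{24}\int_Ah^3|\nabla h|^2ds.$$
\end{prop}

\begin{proof}
We may assume that the lower limit is a limit. By continuity we may also assume that every $K_n$ is a polytope. Let $\sigma_n$ be the field of Lemma \ref{lsigma} for $\O_n$.

We first prove the boundary condition. Let $Y\in C^\infty_c(\R^N;\R^N)$ and $X(s,t)=(Y(s),0)$. By \eqref{sig3},
\[\begin{split}
\int_{\O_n}\Big(u_n-\frac{\rho_n^2}2\Big)\dive Y\,dx&=\int_{\O_n}(\sigma_n-\nabla u_n)\cdot X\,dx\\
&\quad+\int_{\O_n}\rho_n|\sigma_n|\,(DY\,\nabla_s\rho_n)\cdot\nabla_s\rho_n\,dx.
\end{split}\]
The last integral is $O(\eps_n^4)$, because $\rho_n|\sigma_n|=O(\eps_n^2)$ and $\int_{\O_n}|\nabla_s\rho_n|\,dx=O(\eps_n^2)$ by \eqref{chord}. We divide by $\eps_n^3$, and use Lemma \ref{lthin} on the left and \eqref{sig2} on the right. In the limit,
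$$\frac1{24}\Big|\int_Ah^3\dive Y\,ds\Big|\le\Gamma^{1/2}\Big(\int_Ah|Y|^2ds\Big)^{1/2}.$$
Since $h$ is bounded and $Y$ need not vanish on $\partial A$, the extension of $h^3$ by zero belongs to $H^1(\R^N)$. As $A$ is convex, $h^3\in H^1_0(A)$.

We now prove the lower bound. By Lemma \ref{lthin}, the functions $f_n=v_n/r_n+r_n/2$ converge to $h/2$ locally uniformly in $K$. We rescale the identity of Lemma \ref{lidentity} and drop the nonnegative contributions of $|\partial_tf_n|^2$ and $-\partial_t^2r_n$. This gives
\be\label{twoterms}
\frac{M(\O_n)-T(\O_n)}{\eps_n^5}\ge\int_{K_n}r_n^2|\nabla_sf_n|^2\,ds\,dt+\int_{K_n}r_n(f_n-r_n)^2\,d(-\Delta_sr_n).
\ee
In particular $\nabla_sf_n$ is bounded in $L^2_{loc}(K)$, and so it converges weakly there to $\nabla h/2$. The lower limit of the first integral in \eqref{twoterms} is therefore at least
\be\label{first}
\frac14\int_Kr^2|\nabla h|^2\,ds\,dt=\frac1{48}\int_Ah^3|\nabla h|^2ds.
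\ee

The measures $-\Delta_sr_n$ are nonnegative and converge to $-\Delta_sr$ as distributions in $K$, hence also against continuous functions with compact support. The integrands converge locally uniformly. So the lower limit of the second integral in \eqref{twoterms} is at least $\int_Kr(h/2-r)^2\,d(-\Delta_sr)$. On the open part of $K$ above the graph of $\frac12(h_++h_-)$ we have $-\Delta_sr=(-\Delta h_+)\otimes dt$, and on the open part below it $-\Delta_sr=(\Delta h_-)\otimes dt$. Since $\int_0^{h/2}\lambda(h/2-\lambda)^2d\lambda=h^4/192$, we obtain
\be\label{second}
\int_Kr(h/2-r)^2\,d(-\Delta_sr)\ge\frac1{192}\int_Ah^4\,d(-\Delta h).
\ee

It remains to integrate by parts. Fix $\eta>0$. From $h^3\in H^1_0(A)$ we get $\psi=(h^4-\eta^4)^+\in H^1_0(A)$ and $\nabla h\in L^2(\{h>\eta\})$. Take $\zeta_j\in C^\infty_c(A)$ converging to $\psi$ in $H^1$. The functions $\psi_j=\min\{\zeta_j^+,\psi\}$ are Lipschitz, have compact support, vanish on $\{h\le\eta\}$ and converge to $\psi$ in $H^1$. Thus
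$$\int_Ah^4\,d(-\Delta h)\ge\int_A\psi_j\,d(-\Delta h)=\int_{\{h>\eta\}}\nabla h\cdot\nabla\psi_j\,ds\to4\int_{\{h>\eta\}}h^3|\nabla h|^2ds.$$
Letting $\eta\to0$, we see that \eqref{second} is also at least $\frac1{48}\int_Ah^3|\nabla h|^2ds$. Adding \eqref{first} completes the proof.
\end{proof}

We can now prove \eqref{main2} and identify its extremal sequences.

\begin{theo}\label{tsharp}
Let $d\ge2$ and let $\O_n\in\A_{convex}$ satisfy $\eps_n=I(\O_n)\to0$. Then
\be\label{half}
\liminf_{n\to\infty}\frac{\delta(\O_n)}{I^2(\O_n)}\ge\frac12.
\ee
If the quotient tends to $1/2$ then, along a subsequence, $\O_n$ is similar to $K_n^{\eps_n}$ with $K_n\to K\in\A_{cone}$. Conversely, $\delta(K^\eps)/I^2(K^\eps)\to1/2$ as $\eps\to0$ for every $K\in\A_{cone}$. In particular \eqref{main2} holds, and the exponent $2$ in \eqref{main1} cannot be lowered.
\end{theo}

\begin{proof}
We may assume, passing to a subsequence, that $\delta(\O_n)/\eps_n^2\to\kappa<+\infty$. We put $\O_n$ in principal position and scale it so that $b=1$. Then
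$$P(\O_n)=2\omega_N,\qquad|\O_n|=\eps_n\omega_N/d,\qquad L(\O_n)=\eps_n/2.$$
By \eqref{sizes}, the semiaxes of $\O_n$ satisfy $a_1\cdots a_N\asymp1$ and $a_d\asymp\eps_n$. By Theorem \ref{tchar}, $a_d/a_N=O(\eps_n)$. Thus $a_N$ is bounded away from zero, and so all of $a_1,\dots,a_N$ stay between two positive constants. The sets $K_n$ defined by $\O_n=K_n^{\eps_n}$ then lie between two fixed balls. By the Blaschke selection theorem, \eqref{thin} holds along a subsequence.

We first show that the graph of $h$ is a cone. We have $\gamma(\O_n)\to0$ by Theorem \ref{tchar}, so Lemma \ref{lthin} and the convergence of $|K_n|$ give
$$|A|=\omega_N,\qquad\sup_Ah=1,\qquad\int_Ah\,ds=\frac{\omega_N}d.$$
The set $\overline K$ contains a vertical segment of length $1$ over some point $s_0\in\overline A$. By convexity
$$A_\lambda:=\lambda s_0+(1-\lambda)A\subset\{h>\lambda\}\qquad\text{for }0<\lambda<1.$$
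Since $\int_0^1|A_\lambda|\,d\lambda=\omega_N/d=\int_Ah\,ds$, these two open convex sets coincide for almost every $\lambda$.

By \eqref{split} and Lemma \ref{lgamma} we have $M-T\le\delta M$. Hence Proposition \ref{pliminf} applies, with $\Gamma\le\frac\kappa{12}\int_Ah^3ds$. Together with the Cauchy-Schwarz inequality it gives
\be\label{cs}
2\kappa\ge\frac{\int_Ah^3|\nabla h|^2ds}{\int_Ah^3ds}\ge\bigg(\frac{\int_Ah^3|\nabla h|\,ds}{\int_Ah^3ds}\bigg)^2.
\ee
Since $h^3\in H^1_0(A)$, the extension of $h^4$ by zero belongs to $W^{1,1}(\R^N)$. Let $P_N$ be the perimeter in $\R^N$, so that $P_1(A)=2$. The coarea and layer cake formulas give
\[\begin{split}
&\int_Ah^3|\nabla h|\,ds=\int_0^1\lambda^3P_N(A_\lambda)\,d\lambda=P_N(A)\int_0^1\lambda^3(1-\lambda)^{N-1}d\lambda,\\
&\int_Ah^3ds=\int_0^13\lambda^2|A_\lambda|\,d\lambda=N\omega_N\int_0^1\lambda^3(1-\lambda)^{N-1}d\lambda.
\end{split}\]
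By the isoperimetric inequality $P_N(A)\ge N\omega_N$, and so $\kappa\ge1/2$. This proves \eqref{half}.

If $\kappa=1/2$, then $A$ is a ball of radius $1$, which we center at the origin by a translation. Equality in \eqref{cs} gives $|\nabla h|=1$ almost everywhere. Thus $h$ is $1$-Lipschitz, and it vanishes on $\partial A$ because $h^3\in H^1_0(A)$. Hence $h(s)\le1-|s|$. Both sides have integral $\omega_N/d$, so they are equal, and $K\in\A_{cone}$.

The converse follows from \eqref{half} and Proposition \ref{pcone}. So does \eqref{main2}, since by continuity $I(K^\eps)$ takes all small positive values as $\eps\to0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Optimization for the other exponents\label{sq}}

For every $q>0$ the definitions give
\be\label{fq}
F_q^{1/q}=F_{1/2}^2\,\Big(\frac I{k_d}\Big)^\beta,\qquad\text{where }\beta=\frac Nd\Big(2-\frac1q\Big).
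\ee
For $q>1/2$ a maximizer of $F_q$ on $\A_{convex}$ exists by \cite[Theorem 3.7]{bbp}. The previous results describe it when $q$ is close to $1/2$.

\begin{theo}\label{tmax}
For $q>1/2$ let $\O_q$ be any maximizer of $F_q$ on $\A_{convex}$. As $q\downarrow1/2$ we have
$$\frac{I^2(\O_q)}{2q-1}\to\frac{2(d-1)}d,\qquad\frac1q\log F_q(\O_q)=\log m_d+\frac\beta2\log\frac{\beta}{e\,k_d^2}+o(\beta).$$
Moreover, every sequence $q_n\downarrow1/2$ has a subsequence along which $\O_{q_n}$ is similar to $K_n^{\eps_n}$, with $\eps_n=I(\O_{q_n})$ and $K_n\to K\in\A_{cone}$.
\end{theo}

\begin{proof}
Note that $\beta\downarrow0$ and $\beta/(2q-1)\to2N/d$. We compare $\O_q$ with the circular cone of radius $1$ and height $\sqrt\beta$. By \eqref{fq} and Proposition \ref{pcone},
$$\log\big(1-\delta(\O_q)\big)+\beta\log I(\O_q)\ge-\frac\beta2+\frac\beta2\log\beta+o(\beta).$$
Put $x=I^2(\O_q)/\beta$ and $y=2\delta(\O_q)/I^2(\O_q)$. Since $\log(1-\delta)\le-\delta$, we obtain
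$$xy-\log x\le1+o(1).$$
By Theorem \ref{tglobal} we have $y\ge2c$, so $x$ stays between two positive constants. Then $I(\O_q)\to0$, and $\liminf y\ge1$ by \eqref{half}. Writing the last inequality as
$$x(y-1)+(x-1-\log x)\le o(1),$$
we see that $x\to1$ and $y\to1$. The two asymptotic formulas follow, the second one through \eqref{fq}. The last assertion is the equality case of Theorem \ref{tsharp}.
\end{proof}

\begin{rema}
Theorem \ref{tmax} determines the limit thickness $h_+-h_-$, but not $h_+$ and $h_-$ separately. By Theorem \ref{tsharp}, the second order term cannot distinguish the elements of $\A_{cone}$. We do not know which of them are limits of maximizers.
\end{rema}

We end with the minimization problem. The proof uses the method of interior parallels of P\'olya \cite{polya} and of Payne and Weinberger \cite{pw}, to whom \eqref{web} below is due for $d=2$. For its use in higher dimensions see \cite{bnt,ags2}.

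\begin{theo}\label{tmin}
If $0<q\le1/(d+2)$, the minimizers of $F_q$ on $\A_{convex}$ are exactly the balls.
\end{theo}

\begin{proof}
Let $V(\lambda)$ and $p(\lambda)$ be the measure and the perimeter of $\{\rho>\lambda\}$, so that $V'=-p$. Put
$$c_0=d(d\omega_d)^{1/N},\qquad j=\frac{I(\O)}{I(B)}=\frac{c_0|\O|}{P^{d/N}}\le1.$$
The set $\{\rho>\lambda\}$ contains the $\eta$-neighborhood of $\{\rho>\lambda+\eta\}$. The Brunn-Minkowski inequality for the perimeter \cite[Theorem 7.4.5]{schneider} then gives $-(p^{1/N})'\ge(d\omega_d)^{1/N}$, that is $-(p^{d/N})'\ge c_0p$, almost everywhere in $]0,R[$. Since $p$ is decreasing, integration yields
$$p(\lambda)^{d/N}\le P^{d/N}\big(1-j+jV(\lambda)/|\O|\big).$$
The choice $w=\int_0^\rho(V/p)\,d\lambda$ in \eqref{deft} gives $T\ge\int_0^R(V^2/p)\,d\lambda$. With the change of variable $x=V/|\O|$ we obtain
\be\label{web}
F_{1/2}^2(\O)\ge\int_0^1\frac{x^2\,dx}{(1-j+jx)^{2N/d}}=\int_0^1\Big(j+\frac{1-j}x\Big)^{-2N/d}x^{2/d}\,dx.
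\ee
We apply Jensen's inequality for the probability $\frac{d+2}dx^{2/d}dx$, under which $1/x$ has mean $(d+2)/2$. Since $1+\frac d2(1-j)\le j^{-d/2}$, we get
$$F_{1/2}^2(\O)\ge\frac d{d+2}\Big(1+\frac d2(1-j)\Big)^{-2N/d}\ge\frac d{d+2}\,j^N=F_{1/2}^2(B)\,j^N.$$
The second inequality is strict unless $j=1$, that is, unless $\O$ is a ball. If $q\le1/(d+2)$ then $\beta\le-N$, and \eqref{fq} gives $\big(F_q(\O)/F_q(B)\big)^{1/q}\ge j^{N+\beta}\ge1$, with equality throughout only for balls.
\end{proof}

\end{document}
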